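# A short proof of the Alfonseca–Cordier–Ryabogin theorem on directly congruent projections and sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniqueness theorem of Alfonseca, Cordier and Ryabogin for convex bodies with directly congruent three-dimensional projections. Its core is a three-term identity between the Fourier coefficients of a function along great circles. This identity replaces the distinction between rational and irrational angles, the Baire category argument and the spherical X-figures of the earlier proof. The same argument covers all dimensions $n\ge4$, and also sections of star bodies.

## 1. Introduction

Fix $n\ge4$ and a unit vector $\zeta\in\mathbb R^n$, and put $\ell=\mathbb R\zeta$. Let $\mathcal O$ be the orthogonal map that fixes $\zeta$ and equals minus the identity on $\zeta^\perp$. A *side subspace* is a three-dimensional subspace containing $\ell$. We write $A|H$ for the orthogonal projection of $A$ onto $H$. A *diameter* of a body is a longest segment contained in it.

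Let $A,B$ be subsets of a three-dimensional subspace $H$. They are *directly congruent* if $\varphi A$ is a translate of $B$ for some $\varphi\in SO(H)$. The set $A$ has a *rigid motion symmetry* if $\varphi A$ is a translate of $A$ for some non-identity $\varphi\in O(H)$. If $\varphi$ is the half-turn about a unit vector $u$, this is a *$(u,\pi)$-symmetry*.

**Theorem 1** ([1, Theorem 1 and Corollary 1]). *Let $K,L\subset\mathbb R^n$ be convex bodies with countably many diameters, and let $K$ have a diameter parallel to $\zeta$. Suppose that for every side subspace $H$ the projections $K|H$ and $L|H$ are directly congruent, have no $(\zeta,\pi)$-symmetry, and have no $(u,\pi)$-symmetry with $u\in H\cap\zeta^\perp$. Then $K=L+b$ or $K=\mathcal OL+b$ for some $b\in\mathbb R^n$.*

*If, in addition, the projections onto some three-dimensional subspace $E\subset\zeta^\perp$ are directly congruent and have no rigid motion symmetry, then $K=L+b$.*

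As in [1], a *star body* is a body that is star-shaped about the origin and has a continuous radial function.

**Theorem 2** ([1, Theorem 2 and Corollary 2]). *Let $K,L\subset\mathbb R^n$ be star bodies with countably many diameters, and let $K$ have a diameter contained in $\ell$. Suppose that for every side subspace $H$ the sections $K\cap H$ and $L\cap H$ are directly congruent, have no $(\zeta,\pi)$-symmetry, and have no $(u,\pi)$-symmetry with $u\in H\cap\zeta^\perp$. Then $K=L+b$ or $K=\mathcal OL+b$ for some $b\in\ell$.*

### Previous work

Golubyatnikov [4, Theorem 3.2.1] treated side projections with no rotational symmetry at all. Theorem 1 allows symmetries of odd order about $\ell$, so the congruences need not be unique.

The only proof of Theorem 1 that I know is the one in [1]. It builds on methods of Golubyatnikov and Ryabogin [10], which are also used in [2, 6]. After the translations are removed, it has the following steps.

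1. Funk's theorem shows that certain even functions coincide.
2. Irrational rotation angles are excluded by density of orbits.
3. Baire's theorem gives an open family of circles with a common rational angle.
4. Such a family is excluded by two lemmas on spherical X-figures, quoted from [10].
5. The remaining angles $0$ and $\pi$ are reconciled by a case analysis. A shorter argument of this kind is in [2, Lemma 4].
6. Congruences reversing $\zeta$ are excluded by a uniqueness lemma (which cites a theorem of Radin and Sadun), a continuity lemma, and Hopf's theorem on line fields.

Theorem 1 takes fourteen lemmas in [1], and Theorem 2 takes three more.

### What is new

The contribution of this paper is the proof.

- Steps 2–4 are replaced by the single identity (2) below. It makes no difference whether the angles are rational, or how they vary from circle to circle. Step 5 is not needed.
- Step 6 is replaced by the winding number of one explicit polynomial in Fourier coefficients. No uniqueness or continuity of the congruences is needed.
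- We work with maps into a metric space. This handles projections and sections alike, in all dimensions at once.

Beyond elementary analysis and topology we quote only one classical result, which [1] also uses.

**Funk's theorem** ([3, Theorem C.2.4]). *If continuous functions $f,g:S^2\to\mathbb R$ have equal integrals over every great circle, then $f(x)+f(-x)=g(x)+g(-x)$ for all $x$.*

Several ideas are borrowed. Aligning diameters is due to Golubyatnikov [4], as is the use of a hairy-ball obstruction in this problem; compare also Mani [7]. Applying Funk's theorem to a nonlinear function of the data is done in [1], where the idea is credited to Schneider [11]. The operators $D,\bar D$ below are the usual ladder operators of $SO(3)$, and (1) is a recursion of the type used by Guillemin and Kazhdan [5]. Fourier coefficients on great circles are also used in [8], together with spherical harmonics, for functions with a symmetry on *every* great circle. We need a local statement instead; a related local result is in [9].

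## 2. Fourier coefficients along great circles

Let $\Gamma$ be the space of parametrized great circles
$$\gamma(\theta)=u\cos\theta+v\sin\theta$$
of $S^2$, where $u,v$ are orthonormal. Put $w=u\times v$. The frame $(u,v,w)$ identifies $\Gamma$ with $SO(3)$. For continuous $h:S^2\to\mathbb R$ and $k\in\mathbb Z$, define a continuous function $c_k=c_k[h]$ on $\Gamma$ by
$$c_k(\gamma)=\int_0^{2\pi}h(\gamma(\theta))\,e^{-ik\theta}\,d\theta .$$

Turning the frame about its own three axes gives vector fields $X,Y,Z$ on $\Gamma$:
$$X(u,v,w)=(w,0,-u),\qquad Y(u,v,w)=(0,w,-v),\qquad Z(u,v,w)=(v,-u,0).$$
These formulas give $XY-YX=Z$. Hence $D=X+iY$ and $\bar D=X-iY$ satisfy $D\bar D-\bar DD=-2iZ$.

Suppose first that $h$ is smooth. The fields $X,Y,Z$ move the point $\gamma(\theta)$ with velocities $w\cos\theta$, $w\sin\theta$ and $\gamma'(\theta)$, respectively. Therefore $Zc_k=ik\,c_k$, and
$$\bar Dc_k=\int_0^{2\pi}(\partial_wh)(\gamma(\theta))\,e^{-i(k+1)\theta}\,d\theta=Dc_{k+2}.\tag{1}$$
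Thus $2k\,c_k=D\bar Dc_k-\bar DDc_k$. Applying (1) to each term gives
$$\boxed{\,2k\,c_k=D^2c_{k+2}-\bar D^2c_{k-2}\,}\tag{2}$$
If $h$ is only continuous, approximate it uniformly by smooth functions. Each $c_k$ then converges uniformly, so (2) holds for $h$ in the sense of distributions on $\Gamma$.

**Lemma 1.** *Let $h:S^2\to\mathbb R$ be continuous and let $U\subset\Gamma$ be open. Suppose that for each $\gamma\in U$ the function $h\circ\gamma$ has a period $\alpha=\alpha(\gamma)\notin\pi\mathbb Z$. Then $h\circ\gamma$ is constant for each $\gamma\in U$.*

*Proof.* Fix $k\neq0$ and consider the open set $V=\{\gamma\in U:c_k(\gamma)\ne0\}$. Periodicity gives $(e^{ij\alpha}-1)c_j=0$ on $U$ for every $j$. On $V$ we therefore have $e^{ik\alpha}=1$. Since $e^{2i\alpha}\neq1$, it follows that $c_{k+2}=c_{k-2}=0$ on $V$. By (2), $c_k=0$ on $V$, so $V$ is empty. Thus $c_k=0$ on $U$ for every $k\ne0$. ∎

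## 3. Rotations and reflections on great circles

In this section $M$ is a metric space, $m\ge2$, and $F,G:S^m\to M$ are continuous. We say that $F$ and $G$ *differ by a rotation* on a great circle $\gamma$ if, for some $\alpha$,
$$G(\gamma(\theta))=F(\gamma(\alpha+\theta))\quad\text{for all }\theta.$$
They *differ by a reflection* on $\gamma$ if this holds with $\alpha-\theta$ in place of $\alpha+\theta$.

For $M=\mathbb R$, the next lemma is Ryabogin's theorem [10].

**Lemma 2.** *If $F$ and $G$ differ by a rotation on every great circle, then $G(x)\equiv F(x)$ or $G(x)\equiv F(-x)$.*

*Proof.* Suppose that $G(p)\neq F(p)$ and $G(q)\ne F(-q)$ for some $p,q$. By restricting to a great two-sphere through $p$ and $q$, we may assume $m=2$. Let $U\subset\Gamma$ be the set of circles along which neither $G(x)\equiv F(x)$ nor $G(x)\equiv F(-x)$ holds. It is open, and it contains a circle $\gamma_0$ through $p$ and $q$. For $\gamma\in U$ the rotation angle $\alpha$ is not in $\pi\mathbb Z$.

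Let $\phi:M\to\mathbb R$ be the distance to the set $\{F(p),F(-p)\}$. The functions $\phi\circ F$ and $\phi\circ G$ have equal integrals over every great circle. By Funk's theorem,
$$h(x):=\phi(F(x))+\phi(F(-x))=\phi(G(x))+\phi(G(-x)).$$
These two expressions for $h$ show that $h(\gamma(\theta+\alpha))=h(\gamma(\theta))$ on each circle $\gamma$, where $\alpha$ is its rotation angle. By Lemma 1, $h$ is constant along $\gamma_0$, with value $h(p)=0$.

So $F$ takes at most two values on $\gamma_0$, and by connectedness it is constant there. Then $G=F$ on $\gamma_0$, which contradicts $G(p)\neq F(p)$. ∎

**Lemma 3.** *If $F$ and $G$ differ by a reflection on every great circle, then $F$ is constant on some great circle.*

*Proof.* We may assume $m=2$. Suppose that $F$ is constant on no great circle. Then for each $\gamma\in\Gamma$ there are a continuous $\phi:M\to\mathbb R$ and an integer $k\ge1$ with $c_k[\phi\circ F](\gamma)\ne0$. Indeed, one can take for $\phi$ the distance to $F(\gamma(0))$. By compactness of $\Gamma$, there are finitely many pairs $(\phi_j,k_j)$ such that the functions $a_j=c_{k_j}[\phi_j\circ F]$ have no common zero.

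Put $b_j=c_{k_j}[\phi_j\circ G]$ and $N=\prod_j k_j$, and define a continuous function on $\Gamma$ by
$$\lambda=\sum_j(a_jb_j)^{N/k_j}.$$
If $G(\gamma(\theta))=F(\gamma(\alpha-\theta))$, then $b_j(\gamma)=e^{-ik_j\alpha}\,\overline{a_j(\gamma)}$. Hence
$$\lambda(\gamma)=e^{-iN\alpha}\sum_j|a_j(\gamma)|^{2N/k_j}\neq0 ,$$
so $\lambda$ vanishes nowhere. Also, replacing $\gamma$ by $\gamma(\cdot+s)$ multiplies each $c_k$ by $e^{iks}$, and therefore multiplies $\lambda$ by $e^{2iNs}$.

Fix $\gamma$ and rotate it through one full turn about an axis $\xi\in S^2$. The values of $\lambda$ trace a loop in $\mathbb C\setminus\{0\}$. Its winding number does not depend on $\xi$, since $S^2$ is connected. But it equals $2N$ for $\xi=w$ and $-2N$ for $\xi=-w$, a contradiction. ∎

## 4. Proof of Theorem 1

Let $S$ be the unit sphere of $\zeta^\perp$; it has dimension $n-2\ge2$. The map $H\mapsto H\cap S$ identifies the side subspaces with the great circles of $S$. In particular, the side subspaces form a connected space.

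**Step 1: removing the translations.** Every segment is parallel to some side subspace. So $\operatorname{diam}K=\max_H\operatorname{diam}(K|H)$, and likewise for $L$. Hence the diameters of $K$ and $L$ have the same length $d$. Translate $K$ so that $I=[-\frac d2\zeta,\frac d2\zeta]$ is one of its diameters.

Call a side subspace $H$ *generic* if every diameter of $L$ parallel to $H$ is parallel to $\ell$. Each diameter not parallel to $\ell$ excludes only the great circles through one point of $S$, which form a null set. There are countably many diameters, so the generic subspaces are dense.

For generic $H$, a congruence from $K|H$ to $L|H$ maps $I$ to a segment of length $d$. Such a segment is the projection of a diameter $J$ of $L$ parallel to $H$, hence to $\ell$. There is only one such $J$, because two distinct parallel diameters would span a (possibly degenerate) parallelogram with a diagonal longer than $d$.

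Translate $L$ so that $J=I$. For generic $H$, every congruence now maps $I$ onto $I$, and so fixes the origin. Thus
$$K|H=\varphi(L|H)\quad\text{for some }\varphi\in SO(H)\text{ with }\varphi\zeta=\pm\zeta.\tag{3}$$

**Step 2: passing to maps on $S$.** For a convex body $A$ and $x\in S$, put
$$P_A(x)=\{(s,t)\in\mathbb R^2:\ sx+t\zeta\in A|\operatorname{span}(x,\zeta)\}.$$
This set equals $\{(z\cdot x,\,z\cdot\zeta):z\in A\}$. So $P_A$ is a continuous map from $S$ to the space $M$ of nonempty compact subsets of $\mathbb R^2$, with the Hausdorff metric.

Let $H$ be a side subspace or $\mathbb R^n$ itself. The planes $\operatorname{span}(x,\zeta)$ with $x\in H\cap S$ cover $H$. The projections of $A$ onto these planes therefore determine the support function of $A|H$. Hence, for convex bodies $A,B$ and every $\psi\in O(H)$ fixing $\zeta$,
$$A|H=\psi(B|H)\iff P_B=P_A\circ\psi\ \text{ on }H\cap S.\tag{4}$$

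Let $\mathcal H_+$ and $\mathcal H_-$ be the sets of side subspaces for which (3) holds with $\varphi\zeta=\zeta$ and with $\varphi\zeta=-\zeta$, respectively. In the second case $-\varphi$ fixes $\zeta$, has determinant $-1$, and maps $L|H$ onto $(-K)|H$. So (4) gives:

- $H\in\mathcal H_+$ if and only if $P_K$ and $P_L$ differ by a rotation on $H\cap S$;
- $H\in\mathcal H_-$ if and only if $P_{-K}$ and $P_L$ differ by a reflection on $H\cap S$.

**Step 3: applying the lemmas.** Both sets $\mathcal H_\pm$ are closed, because the maps $P_A$ are continuous and the angles can be taken in $[0,2\pi]$. Their union is dense by Step 1, so it contains every side subspace.

The two sets are disjoint. Otherwise, composing one congruence with the inverse of the other gives a rotation of some $H$ that preserves $K|H$ and reverses $\zeta$. Such a rotation is a half-turn about some $u\perp\zeta$, which is excluded. By connectedness, one of the two sets contains every side subspace.

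If it is $\mathcal H_-$, then by Lemma 3 the map $P_{-K}$ is constant on some circle $H\cap S$. By (4), $K|H$ is then invariant under all rotations about $\ell$. This contradicts the absence of a $(\zeta,\pi)$-symmetry.

So it is $\mathcal H_+$. By Lemma 2, $P_L(x)\equiv P_K(x)$ or $P_L(x)\equiv P_K(-x)$. By (4) with $H=\mathbb R^n$, this says that $K=L$ or $K=\mathcal OL$. Undoing the translations proves the first assertion.

**Step 4: the last assertion.** Suppose that $K=\mathcal OL+b$. Then $K|E$ is a translate of $-(L|E)$. By hypothesis, $L|E$ is a translate of $\chi(K|E)$ for some $\chi\in SO(E)$. So $-\chi$ maps $K|E$ to a translate of itself. Since $\det(-\chi)=-1$, this is a rigid motion symmetry, a contradiction. ∎

## 5. Proof of Theorem 2

Repeat Steps 1–3 with sections in place of projections, also in the definition of $P_A$. Read "contained in" for "parallel to", and let $\operatorname{diam}$ denote the length of a longest contained segment. Only the following points need a different justification.

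In Step 1, every segment is contained in a side subspace, because its endpoints and $\zeta$ span at most three dimensions. A segment not contained in $\ell$ has an endpoint outside $\ell$, so it lies in only a null set of side subspaces. The diameter $J$ is unique because $L\cap\ell$ is a segment, which must then equal $J$. Since the two diameters lie in $\ell$, both translations are along $\ell$.

In Step 2, (4) holds for sections of arbitrary sets, because the planes $\operatorname{span}(x,\zeta)$ cover $H$. For a star body $A$ with radial function $\rho_A$, the set $P_A(x)$ has radial function $\tau\mapsto\rho_A(x\cos\tau+\zeta\sin\tau)$. So $P_A$ is continuous, by uniform continuity of $\rho_A$. Translating $A$ along $\ell$ shifts all the sets $P_A(x)$ by the same vector. Hence $P_A$ stays continuous, whether or not the translate is a star body.

Step 3 is unchanged, and the resulting vector $b$ lies in $\ell$. ∎

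## 6. Remarks

1. The proof uses slightly less than the stated hypotheses. Only $L$ needs to have countably many diameters. The absence of $(\zeta,\pi)$-symmetries can be weakened to the condition that no side projection (or section) is a body of revolution about an axis parallel to $\ell$.

2. Lemma 3 also avoids a gap in the arXiv version of [1]. The proof of the uniqueness lemma there (Lemma 11) asserts that two half-turns generate a dense subgroup of $SO(3)$ when the angle between their axes is a rational multiple of $\pi$ other than $\pi/2$. However, two distinct half-turns always generate a dihedral group. Our function $\lambda$ is defined without choosing a congruence, so uniqueness plays no role.

## References

Statement numbers for [1] and [2] refer to the arXiv versions.

[1] M. A. Alfonseca, M. Cordier, D. Ryabogin, *On bodies with directly congruent projections and sections*, Israel J. Math. 215 (2016), 765–799; arXiv:1412.2727.

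[2] M. A. Alfonseca, M. Cordier, D. Ryabogin, *On bodies in $\mathbb R^5$ with directly congruent projections or sections*, Rev. Mat. Iberoam. 35 (2019), 1745–1762; arXiv:1801.08987.

[3] R. J. Gardner, *Geometric Tomography*, 2nd ed., Cambridge University Press, 2006.

[4] V. P. Golubyatnikov, *Uniqueness Questions in Reconstruction of Multidimensional Objects from Tomography-Type Projection Data*, VSP, Utrecht, 2000.

[5] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980), 301–312.

[6] B. Mackey, *SO(2)-congruent projections of convex bodies with rotation about the origin*, arXiv:1309.7101.

[7] P. Mani, *Fields of planar bodies tangent to spheres*, Monatsh. Math. 74 (1970), 145–149.

[8] S. Myroshnychenko, D. Ryabogin, C. Saroglou, *On convex bodies with rotationally symmetric planar projections*, arXiv:2609.27192.

[9] I. Purnaras, C. Saroglou, *Functions with isotropic sections*, Trans. Amer. Math. Soc. 374 (2021), 3007–3024.

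[10] D. Ryabogin, *On the continual Rubik's cube*, Adv. Math. 231 (2012), 3429–3444.

[11] R. Schneider, *Convex bodies with congruent sections*, Bull. London Math. Soc. 12 (1980), 52–54.
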